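\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\tm}{\mathsf{tm}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\hset}{\mathrm{hSet}}
\newcommand{\ec}{[\,]}
\newcommand{\dec}[1]{[\![#1]\!]}
\newcommand{\code}{\hat\varphi}
\newcommand{\ov}[1]{\overline{#1}}

\spnewtheorem{construction}[theorem]{Construction}{\bfseries}{\rmfamily}
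\spnewtheorem{intuition}[theorem]{Intuition}{\bfseries}{\rmfamily}

\begin{document}

\title{Strict Models in HoTT without Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In homotopy type theory (HoTT), the types of a strict model must form a set, whereas the types of most pseudomodels do not. Najmaei and Van der Weide obtain a strict model from a pseudomodel that contains a suitable universe. We remove this hypothesis. Every comprehension category with pseudo-stable type formers gives a category with families that has the same contexts, has strictly stable type formers, and contains any prescribed set-indexed family of types. The construction covers identity types, inductive types, and universes with strict decoding. It also applies to weakly stable type formers under condition (LF) of Lumsdaine and Warren, and a finite counterexample shows that this condition cannot be omitted. Finally, we prove that a democratic pseudomodel is weakly equivalent to a strict one exactly when its types are generated by a set under substitution. For the set model, this property is independent of HoTT, even with excluded middle.
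\end{abstract}

\section{Introduction}

The syntax of dependent type theory can be presented as the initial category with families (CwF) \cite{dybjer,ak}. To interpret it, one therefore needs a CwF. Categorical examples usually come as comprehension categories \cite{jacobs}, in which substitution is functorial only up to isomorphism. Following Najmaei and Van der Weide \cite{nw}, we call the former \emph{strict models} and the latter \emph{pseudomodels}. In set theory, coherence theorems pass from pseudomodels to strict models \cite{hofmann,cgh,lw,gl}.

\subsubsection*{Strictification in HoTT}
In HoTT \cite{hott} there is a second difficulty: the types of a CwF have to form a set. The classical constructions do not ensure this, even for the model of sets. Najmaei and Van der Weide \cite{nw} solve the problem for pseudomodels that contain a universe closed under unit and $\Sigma$-types. They restrict the model to the universe, and obtain a democratic CwF with unit and $\Sigma$-types, and with $\Pi$-types if the universe is closed under them.

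This leaves three questions. Is the universe needed? Which other type formers can be treated? And when can the whole pseudomodel be made strict? We answer all three.

\subsubsection*{Naming Universes}
The left adjoint splitting \cite{giraud,lw} presents a type over $\Gamma$ by a context $V$, a type $E$ over $V$, and a map $\Gamma\to V$. The maps form a set, but the pairs $(V,E)$ need not. We replace these pairs by \emph{names}, which are finite trees built from generators and type formers. Each name denotes a presheaf of codes, and a type is a name together with a code. Type formers build new names, and substitution acts only on codes. The presheaves of codes need not be representable, so the pseudomodel need not contain any universe.

\subsubsection*{Contributions}
\begin{enumerate}
\item We construct strict models from arbitrary comprehension categories, for a general notion of type former (Theorem~\ref{thm:main}). The type formers may be pseudo-stable, or weakly stable under (LF). They include $1$, $\Sigma$, $\Pi$, $0$, $+$, $\mathbb N$, $W$, and intensional and extensional identity types. In particular, the set-truncated syntax can be interpreted in every such pseudomodel (Corollary~\ref{cor:syntax}).
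\item Universes of the pseudomodel become universes of the strict model, with strict decoding equations (Theorem~\ref{thm:univ}, Proposition~\ref{prop:cumul}). We also add identity types to the model of \cite{nw}, which is left there as future work (Corollary~\ref{cor:nw}).
\item Our construction is optimal for democratic pseudomodels: if any CwF is weakly equivalent to the pseudomodel, then the construction gives one, with all the type formers (Theorem~\ref{thm:char}).
\item The remaining hypotheses cannot be omitted. It is consistent with HoTT and excluded middle that no CwF is weakly equivalent to the set model (Theorem~\ref{thm:indep}). Without (LF), weakly stable identity types need not be strictifiable, even in set theory (Theorem~\ref{thm:lf}).
\end{enumerate}
Unlike the results of \cite{nw}, ours have not been formalised.

\subsubsection*{Synopsis}
Section~\ref{sec:setting} states the problem. Section~\ref{sec:formers} defines type formers, and Section~\ref{sec:ext} studies presheaves of codes. Section~\ref{sec:constr} gives the construction, and Section~\ref{sec:limits} determines its limits. Examples and related work follow in Sections~\ref{sec:examples} and~\ref{sec:related}. Three longer proofs are in the appendices.

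\section{Setting}\label{sec:setting}

We work in HoTT and suppress universe levels. Categories have sets of morphisms and arbitrary types of objects. Presheaves take values in sets, $\int X$ is the category of elements of $X$, and $x[s]$ denotes restriction. Categories and functors \emph{over} a category are understood as displayed ones \cite{al}. All structure is chosen, unless we say ``merely''.

Throughout, $\MM=(\CC,\TT,p,\chi,\ec)$ is a comprehension category. Thus $\ec$ is terminal in $\CC$, $p:\TT\to\CC$ is a cloven fibration, and $\chi:\TT\to\CC^\to$ is a functor over $\CC$ taking cartesian arrows to pullback squares. We do not assume that $\MM$ is \emph{full}, i.e.\ that $\chi$ is fully faithful. We write $\pi_A:\Gamma.A\to\Gamma$ for $\chi(A)$, $\tm(A)$ for its set of sections, and $\TT_c$ for the category of types and cartesian arrows. A \emph{display map} is a finite composite of maps $\pi_A$, up to isomorphism over its codomain. We call $\MM$ \emph{reachable} if every context is merely isomorphic to one of the form $\ec.A_1\ldots A_n$. Democratic models are reachable, with $n=1$. For CwFs and their type formers we refer to \cite{dybjer,ccd}.

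\begin{definition}
An \textbf{interpretation} of a CwF in $\MM$ consists of a functor $F$ from its contexts to $\CC$ preserving the terminal object, a functor $D:\int\Ty\to\TT_c$ over $F$, and natural isomorphisms $F(\Gamma.A)\cong F\Gamma.DA$ over $F\Gamma$. It is \textbf{fully faithful} if $F$ is. It is a \textbf{weak equivalence} if, in addition, every context of $\MM$ is merely isomorphic to some $F\Gamma$, and every type over $F\Gamma$ is merely isomorphic to some $DA$. We call $\MM$ \textbf{strictifiable} if there merely is a weak equivalence from a CwF to $\MM$.
\end{definition}

Since terms correspond to sections, a fully faithful interpretation is bijective on the terms of each type. The word ``merely'' is essential.

\begin{proposition}
No interpretation in the set model admits a function choosing, for each set $A$, a closed type $a$ and a bijection $Da\cong A$.
\end{proposition}
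\begin{proof}
By univalence, $\hset$ would be a retract of $\Ty(\ec)$ and hence a set. This is false, since the two-element set has a nontrivial automorphism. \qed
\end{proof}

\section{Type Formers in Comprehension Categories}\label{sec:formers}

To treat all type formers at once, we describe the premises of a rule by a category. Let $\PP$ be a category over $\CC$, and write $\Gamma_d$ for the context of $d:\PP$. A \emph{telescope} on $\PP$ is a functor $K:\PP\to\CC$ with natural display maps $Kd\to\Gamma_d$ whose naturality squares are pullbacks.

\begin{definition}
An \textbf{arity} over $\PP$ is a finite sequence of extensions of $\PP$ of the following two kinds. We also use this word for the resulting category.
\begin{enumerate}
\item A \textbf{type step} $\PP.\ty(K)$, for a telescope $K$. Objects are pairs $(d,A)$ with $A:\TT_{Kd}$. Arrows are arrows $u$ of $\PP$ together with a cartesian arrow over $Ku$.
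\item A \textbf{data step} $\PP.P=\int P$, for a presheaf $P$ on $\PP$.
\end{enumerate}
\end{definition}

\begin{definition}
A \textbf{type former} $\varphi$ consists of an arity $\PP$ over $\CC$, an extension $\II=\PP.\ty(K).I$, an arity $\QQ$ over $\II$, and a presheaf $R$ on $\QQ$. Objects of $\II$ are called \textbf{candidates}.
\end{definition}

\begin{intuition}
An object $d$ of $\PP$ lists the premises of the formation rule, and $Kd$ is the context of the new type. A candidate $(d,E,i)$ adds a type $E$ with introduction data $i$. An object $q$ of $\QQ$ adds the premises of the elimination rule, and $R(q)$ is the set of eliminators satisfying the computation rules.
\end{intuition}

We call the formers in the next two examples \emph{standard}. All their presheaves act by pullback.

\begin{example}\label{ex:neg}
For the following formers, $\QQ=\II$ and $R$ is terminal.
\begin{itemize}
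\item For $1$ there are no premises, $K=\Gamma$, and $I$ says that $\pi_E$ is invertible.
\item For $\Sigma$ the premises are $A:\TT_\Gamma$ and $B:\TT_{\Gamma.A}$, $K=\Gamma$, and $I$ is the set of isomorphisms $\Gamma.A.B\cong\Gamma.E$ over $\Gamma$.
\item For $\Pi$ we take the same premises and $K$. Now $I$ is the set of maps $\Gamma.A.E[\pi_A]\to\Gamma.A.B$ over $\Gamma.A$ exhibiting $\pi_E$ as the dependent exponential of $\pi_B$ along $\pi_A$.
\item For extensional identity types $\Eq$ the premise is $A:\TT_\Gamma$, and $K=\Gamma.A.A[\pi_A]$. Here $I$ is the set of isomorphisms over $K$ between the diagonal $\Gamma.A\to K$ and $\pi_E$.
\end{itemize}
\end{example}

\begin{example}\label{ex:pos}
For an inductive former, each constructor has an object of arguments $H(L)$ over $K$, functorial in the carrier $L\to K$.
\[
\begin{array}{c|c|c|c}
\text{former}&\text{premises}&K&\text{objects }H(L)\\\hline
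0&\text{none}&\Gamma&\text{none}\\
+&A,B:\TT_\Gamma&\Gamma&\Gamma.A,\ \Gamma.B\\
\mathbb N&\text{none}&\Gamma&\Gamma,\ L\\
\Id&A:\TT_\Gamma&\ \Gamma.A.A[\pi_A]\ &\ \Gamma.A\text{, via the diagonal}\\
W&\ A:\TT_\Gamma,\ B:\TT_{\Gamma.A}\ &\Gamma&\sum_{a:A}L^{B(a)}
\end{array}
\]
An element of $I$ is a family of maps $\iota_H:H(K.E)\to K.E$ over $K$. The arity $\QQ$ adds a type $C$ over $K.E$ and maps $m_H:H(K.E.C)\to K.E.C$ with $\pi_C\circ m_H=\iota_H\circ H(\pi_C)$. Finally, $R$ is the set of sections $j$ of $\pi_C$ with $j\circ\iota_H=m_H\circ H(j)$ for all $H$. We consider $W$ only together with $\Pi$. Then $H(K.E)$ and $H(K.E.C)$ are telescopes in every case.
\end{example}

The following stability conditions are those of \cite{lw}, stated in this format.

\begin{definition}
A \textbf{pseudo-stable structure} for $\varphi$ is a functorial section $\sigma:\PP\to\II$ of the projection, together with a natural section of $R$ over the pullback $\sigma^*\QQ$.

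A candidate $e$ is \textbf{stable} if it comes with an element of $R(q)$ for each arrow $e'\to e$ and each $q:\QQ$ over $e'$. No naturality is required. A \textbf{weakly stable structure} gives a stable candidate over each $d:\PP$.
\end{definition}

\begin{remark}\label{rem:full}
If $\MM$ is full, any choice of candidates for a former of Example~\ref{ex:neg} is pseudo-stable. Indeed, by the universal property, an arrow between premises lifts uniquely to an arrow between candidates. Any $\MM$ can be made full without changing its contexts, types or terms, by taking the morphisms of types from $\CC^\to$. For $1$, $\Sigma$ and $\Pi$, pseudo-stability thus asks for nothing beyond the type formers assumed in \cite{nw}.
\end{remark}

Condition (LF) of \cite{lw} says that $\CC$ has finite products, and that display maps and product projections have dependent exponentials along display maps. Call a presheaf $P$ on $\PP$ \emph{locally representable} if its restriction along every functor $y:\CC/V\to\PP$ over $\CC$ is representable. Call $\varphi$ \emph{representable} if this holds for the data steps of $\PP$, and for those of $\QQ$ over $\II$.

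Under (LF), the standard formers are representable. The only data steps are those adding the $m_H$. Given $y$, let $H_0\to V$ be the value of $H(K.E.C)$ at $y(\id)$, and let $C_0$ be the reindexing of $C$ along $\iota_H\circ H(\pi_C)$. A choice of $m_H$ over $\Delta\to V$ is a map $\Delta\times_VH_0\to H_0.C_0$ over $H_0$. Such maps are represented by the dependent exponential of $\pi_{C_0}$ along $H_0\to V$.

\section{External Universes}\label{sec:ext}

\begin{definition}
An \textbf{external universe} is a presheaf $X$ on $\CC$ with a functor $\el:\int X\to\TT_c$ over $\CC$. It is \textbf{representable} if $X$ is. A \textbf{map} of external universes is a natural map $\ell$ with natural vertical isomorphisms $\el(a)\cong\el(\ell a)$.
\end{definition}

Every $E:\TT_V$ gives a representable external universe $\CC(-,V)$ with $\el(f)=E[f]$, called the \emph{local universe} of $E$. A universe in the sense of \cite{nw} is a closed type $\U$ together with an external universe structure on $X_\U(\Gamma)=\tm(\U_\Gamma)$, where $\U_\Gamma$ is the weakening of $\U$. The coherences required there say that $\el$ is a functor. This external universe is represented by $\ec.\U$.

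\subsection{Coded Premises}

Let $Y$ be a presheaf with a functor $\dec{-}:\int Y\to\PP$ over $\CC$. Let $\QQ$ be an arity over $\PP$ with $k$ type steps, and let $\ov X=(X_1,\dots,X_k)$ be external universes. We define a presheaf $Y.\QQ[\ov X]$, with a functor $\dec{-}$ to $\QQ$, one step at a time. At the $i$-th type step and at a data step, respectively, we replace $Y$ by
\[
\Gamma\mapsto\sum_{d:Y(\Gamma)}X_i(K\dec d)
\qquad\text{and}\qquad
\Gamma\mapsto\sum_{d:Y(\Gamma)}P\dec d .
\]
We put $\dec{d,a}=(\dec d,\el(a))$ and $\dec{d,x}=(\dec d,x)$. In both cases we are summing a presheaf on $\int Y$, so the result is a presheaf of sets. For an arity $\PP$ over $\CC$, we start with $Y=1$ and write $\PP[\ov X]$.

\begin{lemma}\label{lem:inv}
Let $h:Y\to Y'$ be a natural map with natural vertical isomorphisms $\lambda_d:\dec d\cong\dec{hd}$, and let $\ell_i:X_i\to X_i'$ be maps of external universes. Then $(h,\lambda)$ extends to such a pair from $Y.\QQ[\ov X]$ to $Y'.\QQ[\ov{X'}]$. The extension respects composition.
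\end{lemma}
\begin{proof}
At a data step, send $(d,x)$ to $(hd,x[\lambda_d^{-1}])$. At a type step, send $(d,a)$ to $(hd,a')$, where $a'=\ell_i(a)[K\lambda_d^{-1}]$. Since $\ell_i(a)=a'[K\lambda_d]$, we have a cartesian arrow $\el(a)\cong\el(\ell_ia)\to\el(a')$ over $K\lambda_d$, which extends $\lambda_d$. A diagram in $\int X_i'$ commutes whenever its image in $\CC$ does. Hence naturality and compatibility with composition follow from functoriality of $\el$ and naturality of the given isomorphisms. \qed
\end{proof}

\begin{lemma}\label{lem:rep}
Assume (LF). If $Y$ and the $X_i$ are representable and the data steps of $\QQ$ are locally representable, then $Y.\QQ[\ov X]$ is representable.
\end{lemma}
\begin{proof}
It suffices to treat one step. Let $d_0:Y(V)$ be the generic element. A data step is covered by the hypothesis. At a type step, let $W$ represent $X_i$, and put $K_0=K\dec{d_0}$. For $f:\Delta\to V$ we have $X_i(K\dec{d_0[f]})\cong\CC(\Delta\times_VK_0,W)$, naturally in $f$. This is represented by the dependent exponential of $K_0\times W\to K_0$ along $K_0\to V$. \qed
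\end{proof}

\subsection{Closure under Type Formers}

\begin{definition}
A \textbf{code} for $\varphi$ from $\ov X$ to $X$ is a natural section $c$ of the projection $\II[\ov X,X]\to\PP[\ov X]$. We write $c(d)=(d,\code(d),i(d))$, where $\code(d):X(K\dec d)$.

Equip $Y=\PP[\ov X]$ with the functor $d\mapsto\dec{cd}$ to $\II$, and write $c.\QQ[\ov Z]$ for $Y.\QQ[\ov Z]$. An \textbf{eliminator} for $c$ into $\ov Z$ is a natural family $r(q):R\dec q$ indexed by the elements $q$ of $c.\QQ[\ov Z]$.

We say that $X$ is \textbf{closed under} $\varphi$ if it has a code from $(X,\dots,X)$ to $X$ with an eliminator into $(X,\dots,X)$.
\end{definition}

\begin{lemma}\label{lem:cwf}
Let $X$ be an external universe. Let $\mathcal B$ be a category with a terminal object, and let $F:\mathcal B\to\CC$ be a fully faithful functor preserving it. Suppose that for each $\Gamma:\mathcal B$ and $a:X(F\Gamma)$ we have an object $\Gamma.a$ with $F(\Gamma.a)\cong F\Gamma.\el(a)$. Then
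\[
\Ty(\Gamma)=X(F\Gamma),\qquad \Tm_\Gamma(a)=\tm(\el(a))
\]
define a CwF on $\mathcal B$, and $(F,\el)$ is a fully faithful interpretation. This CwF has every standard former under which $X$ is closed, with strict stability under substitution.
\end{lemma}
\begin{proof}
Terms are pulled back along the cartesian arrows $\el(a[s])\to\el(a)$. This is functorial because $\el$ is a functor. By the pullback property and full faithfulness, maps $\Delta\to\Gamma.a$ over $s$ correspond naturally to terms of $a[s]$. So we have a CwF, and $s.a$ corresponds to the top arrow of the pullback square. This also gives the interpretation. From now on we suppress $F$.

For a standard former, an element of $\PP[X,\dots,X]$ is a list of premises of the formation rule, and restriction is substitution. For example, $(a,b)[s]=(a[s],b[s.a])$. For $\Id$ and $\Eq$, the object $K$ is naturally isomorphic to $\Gamma.a.a[p_a]$, since both are the pullback $\Gamma.a\times_\Gamma\Gamma.a$. Thus $\code$ interprets the formation rule, and its naturality is strict stability.

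For $1$, $\Sigma$ and $\Pi$, the data $i(d)$ give a bijection from the terms of $\code(d)$ to a singleton, to the pairs of terms, and to $\Tm_{\Gamma.a}(b)$, respectively. For $\Eq$, they identify the terms at $(x,y)$ with the proposition $x=y$. These bijections commute with substitution because $i$ is natural. They give the introduction, elimination, $\beta$ and $\eta$ rules.

For an inductive former, $H(K.E)$ has the same universal property as the context of arguments of the corresponding constructor. Likewise, $H(K.E.C)$ has that of the context of arguments and induction hypotheses. So these objects are naturally isomorphic to those contexts. Under the isomorphisms, $\iota_H$ is the constructor, and $m_H$ is a term of the motive $C$ at that constructor. Hence the elements of $c.\QQ[X]$ are the premises of the elimination rule. The section $r(q)$ is its conclusion, and the equations defining $R$ are the computation rules. Naturality of $i$ and $r$ says that constructors and eliminator commute with substitution. \qed
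\end{proof}

\section{The Named Universe Construction}\label{sec:constr}

Fix a family of type formers indexed by a set $\Phi$. We assume one of the following two hypotheses. Each comes with a class of \emph{allowed} external universes and a notion of \emph{admissible} code.
\begin{description}
\item[(PS)] Every $\varphi:\Phi$ has a pseudo-stable structure. All external universes are allowed. A code $c$ is admissible if it comes with natural isomorphisms $\theta_d:\dec{cd}\cong\sigma\dec d$ over the identity of $\dec d$.
\item[(WS)] Condition (LF) holds, and every $\varphi:\Phi$ is representable and has a weakly stable structure. The representable external universes are allowed. A code $c$ is admissible if every candidate $\dec{cd}$ is stable.
\end{description}
Admissibility says that decoding preserves the type former. The (WS) cases of the next two lemmas follow \cite{lw,bocquet}.

\begin{lemma}\label{lem:code}
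For $\varphi:\Phi$ and allowed $\ov X$, one can construct an allowed external universe $X$ and an admissible code from $\ov X$ to $X$.
\end{lemma}
\begin{proof}
Put $Y=\PP[\ov X]$, and regard $K$ as a functor on $\int Y$.

Assume (PS), and let $Ed:\TT_{Kd}$ be the type in $\sigma\dec d$. Let $X(\Gamma)$ be the set of pairs $(d,t)$, where $d:Y(\Gamma)$ and $t$ is a section of $\pi:Kd\to\Gamma$. Restriction along $s$ is given by pullback, so $Ks\circ t[s]=t\circ s$. Put $\el(d,t)=(Ed)[t]$. There is a unique arrow $\el((d,t)[s])\to\el(d,t)$ over $s$ commuting with the cartesian arrows into $Ed$. It is cartesian, and uniqueness makes $\el$ a functor.

For $d:Y(\Gamma)$, the object $K(d[\pi])$ is the pullback $Kd\times_\Gamma Kd$. Let $\delta_d$ be its diagonal section, and put
\[
\code(d)=(d[\pi],\delta_d):X(Kd).
\]
We check that $\code(d)[Ks]=\code(d[s])$. Both sides have first component $d[\pi\circ Ks]$. Their second components are sections of the same pullback of $Kd\to\Gamma$, and both project to $Ks$, so they agree.

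The composite $\el(\code d)\to E(d[\pi])\to Ed$ is cartesian over $K\pi\circ\delta_d=\id$, so it is a vertical isomorphism. It is natural in $d$, by the definition of $\el$ on arrows and functoriality of $E$. Restricting the introduction data of $\sigma\dec d$ along it gives $i(d)$ and $\theta_d$.

Assume (WS). By Lemma~\ref{lem:rep}, $\int Y$ has a terminal object $d_0$. Write $f_d:d\to d_0$ for the unique arrows, and let $e_0=(\dec{d_0},E,i_0)$ be the given stable candidate. Let $X$ be the local universe of $E$, and put $\code(d)=Kf_d$. Let $i(d)$ be the restriction of $i_0$ along $\dec{f_d}$ and $E[Kf_d]\to E$. These are natural because $f_{d[s]}=f_d\circ s$. Each $\dec{cd}$ has an arrow to $e_0$, so it is stable. \qed
\end{proof}

\begin{lemma}\label{lem:elim}
An admissible code $c$ from allowed $\ov X$ has an eliminator into every allowed $\ov Z$.
\end{lemma}
\begin{proof}
Assume (PS). Let $Y'$ be $\PP[\ov X]$ with the functor $d\mapsto\sigma\dec d$. The functor associated with $Y'.\QQ[\ov Z]$ factors through $\sigma^*\QQ$, so $R$ has a natural section over it. Lemma~\ref{lem:inv}, applied to $(\id,\theta)$, gives $h:c.\QQ[\ov Z]\to Y'.\QQ[\ov Z]$ and natural isomorphisms $\dec q\cong\dec{hq}$. Restrict the section along these.

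Assume (WS). By two applications of Lemma~\ref{lem:rep}, $c.\QQ[\ov Z]$ has a generic element $q_0$. Since $\dec{q_0}$ lies over a stable candidate, we have $r_0:R\dec{q_0}$. Let $r(q)$ be its restriction along the unique arrow $q\to q_0$. \qed
\end{proof}

\begin{construction}\label{constr}
Let $(X_g)_{g:G}$ be allowed external universes indexed by a set $G$, possibly empty. The type $N$ of \emph{names} is inductively generated by
\[
n::=g\mid\varphi(n_1,\dots,n_k),
\]
where $g:G$, $\varphi:\Phi$, and $k$ is the number of type steps in the arity $\PP$ of $\varphi$. Define allowed external universes $X_n$ by recursion: $X_{\varphi(\ov n)}$ is obtained from $X_{\ov n}=(X_{n_1},\dots,X_{n_k})$ by Lemma~\ref{lem:code}. Put
\[
\Ty(\Gamma)=\sum_{n:N}X_n(\Gamma),\qquad (n,a)[s]=(n,a[s]),\qquad \el(n,a)=\el(a).
\]
Names are trees labelled in sets, so $N$ is a set, and $\Ty$ is an external universe. Let $\Str(\MM)$ be the CwF on $\CC$ given by Lemma~\ref{lem:cwf} with $F=\id$.

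A \emph{table} assigns to each pair $(\varphi,\ov n)$ a name $\kappa(\varphi,\ov n)$ and an admissible code $c_{\varphi,\ov n}$ from $X_{\ov n}$ to $X_{\kappa(\varphi,\ov n)}$. Lemma~\ref{lem:code} provides the \emph{free table}, with $\kappa(\varphi,\ov n)=\varphi(\ov n)$.
\end{construction}

\begin{theorem}\label{thm:main}
Assume (PS) or (WS). For any table, $\Ty$ is closed under every $\varphi:\Phi$, by an admissible code that restricts to $c_{\varphi,\ov n}$ on arguments with names $\ov n$.

Consequently, for every set-indexed family of types of $\MM$, there is a CwF on $\CC$ with a fully faithful interpretation in $\MM$ whose image contains these types up to isomorphism. It has all the standard formers in $\Phi$, and the interpretation preserves them.
\end{theorem}
\begin{proof}
Restriction does not change names. Moving the name to the front at each type step therefore gives an isomorphism of presheaves
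\[
\PP[\Ty,\dots,\Ty]\cong\sum_{\ov n}\PP[X_{\ov n}],
\]
compatible with $\dec{-}$. On the summand $\ov n$, define $c$ to be $c_{\varphi,\ov n}$ followed by the inclusion of $X_{\kappa(\varphi,\ov n)}$ in $\Ty$. This is natural. The inclusion does not change decodings, so $c$ is admissible. In the same way,
\[
c.\QQ[\Ty,\dots,\Ty]\cong\sum_{\ov n,\ov m}c_{\varphi,\ov n}.\QQ[X_{\ov m}],
\]
compatibly with $\dec{-}$. Lemma~\ref{lem:elim} gives an eliminator on each summand, and hence on the sum.

For the second claim, take the local universes of the given types as generators, use the free table, and apply Lemma~\ref{lem:cwf}. \qed
\end{proof}

Under (PS), the proof of Lemma~\ref{lem:elim} shows that $\theta$ also preserves the chosen eliminators. No choice principle, quotient or induction-recursion has been used.

\subsubsection*{Democracy and Syntax}
By recursion on length, form the lists $(a_1,\dots,a_n)$ with $a_{i+1}:\Ty(\ec.\el(a_1)\ldots\el(a_i))$. They form a set. Each list denotes an object of $\CC$, and we give the lists the morphisms of $\CC$. Lemma~\ref{lem:cwf} yields a contextual CwF, which we call the \emph{core} of $\Str(\MM)$.

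\begin{corollary}\label{cor:syntax}
The core has all standard formers in $\Phi$, and it is democratic if these include $1$ and $\Sigma$. The initial CwF with these formers has a structure-preserving interpretation in $\MM$.
\end{corollary}
\begin{proof}
The first claim is Lemma~\ref{lem:cwf}. For democracy, we have $\ec\cong\ec.1$. An isomorphism $f:\ec.a\to\Gamma$ gives $\Gamma.b\cong\ec.\Sigma(a,b[f])$, so we conclude by induction on length. For the last claim, compose the morphism given by initiality with the interpretation of Theorem~\ref{thm:main}. \qed
\end{proof}

\subsubsection*{Universes}
Now let $\U$ be a universe of $\MM$. Suppose that it has admissible codes from $(X_\U,\dots,X_\U)$ to $X_\U$ for a decidable subset $\Phi_0\subseteq\Phi$ of standard formers.

\begin{corollary}\label{cor:nw}
If $\U$ is closed under $1$ and $\Sigma$, then the CwF $\mathsf{UnivMod}(\U)$ of \cite{nw} has all formers in $\Phi_0$. This includes identity types and inductive types.
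\end{corollary}
\begin{proof}
This CwF is the instance of Lemma~\ref{lem:cwf} in which $X=X_\U$, contexts are closed terms $\Gamma$ of $\U$, $F\Gamma=\ec.\el(\Gamma)$, and extension is given by $\Sigma$-codes. By Lemma~\ref{lem:elim}, $X_\U$ is closed under the formers in $\Phi_0$. \qed
\end{proof}

We can also keep $\U$ as a type of the strict model.

\begin{theorem}\label{thm:univ}
After adding two generators, one can choose the table so that $\Str(\MM)$ has a closed type $\U$ with $\Tm_\Gamma(\U)=X_\U(\Gamma)$, and a natural map $\El:\Tm_\Gamma(\U)\to\Ty(\Gamma)$ such that, for all $\varphi:\Phi_0$,
\[
\El(\code(a_1,\dots,a_k))=\varphi(\El\,a_1,\dots,\El\,a_k).
\]
\end{theorem}
\begin{proof}
Add a generator $u_0$ denoting the local universe of $\U:\TT_{\ec}$, and a generator $u_1$ denoting $X_\U$. The type $\U$ is the unique type with name $u_0$, and $\El(a)=(u_1,a)$. The pairs $(\varphi,(u_1,\dots,u_1))$ with $\varphi:\Phi_0$ form a decidable set. On these take $\kappa=u_1$ with the given codes, and use the free table elsewhere. The equations hold by Theorem~\ref{thm:main}. \qed
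\end{proof}

Cumulative hierarchies require us to identify codes from different universes. Univalence makes this possible.

\begin{proposition}\label{prop:cumul}
Assume (PS), and that the categories $\TT_\Gamma$ are univalent. Let $X_0\to X_1\to\cdots$ be maps of external universes, and write $(\ell,\lambda)$ for the pairs they induce by Lemma~\ref{lem:inv}. Let $(c_n,\theta_n)$ be admissible codes for $\varphi$ from $(X_n,\dots,X_n)$ to $X_n$ such that
\[
\ell\circ c_n=c_{n+1}\circ\ell,\qquad \theta_{n+1}\circ\lambda=\sigma(\lambda)\circ\theta_n .
\]
Then the colimit $X_\infty$ is an external universe, the maps $\mu_n:X_n\to X_\infty$ are maps of external universes, and $X_\infty$ has an admissible code $c$ with $\mu_n\circ c_n=c\circ\mu_n$.
\end{proposition}

The proof is in Appendix~\ref{app:cumul}. For $X_n=X_{\U_n}$, repeat the proof of Theorem~\ref{thm:univ} with $u_1$ denoting $X_\infty$ and with one generator for each type $\U_n$. Then $\El_n(a)=(u_1,\mu_na)$ satisfies the decoding equations, and $\El_{n+1}(\ell a)=\El_n(a)$.

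\section{Limits of Strictification}\label{sec:limits}

A family of types $E_g:\TT_{V_g}$ \emph{generates} $\MM$ if every type is merely isomorphic to some $E_g[f]$.

\begin{theorem}\label{thm:char}
Let $\MM$ be reachable, and assume (PS) or (WS). The following are equivalent.
\begin{enumerate}
\item $\MM$ is strictifiable, with no requirement on type formers.
\item There merely is a generating family indexed by a set.
\item There merely are generators for which the interpretation of the core of $\Str(\MM)$ is a weak equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider an interpretation $(F,D)$ such that each type over each $F\Theta$ is merely isomorphic to some $Da$. Then every context of $\MM$ is merely isomorphic to some $F(\ec.a_1\ldots a_n)$. This follows from reachability by induction: an isomorphism $f:F\Theta\to\Gamma$ and an isomorphism $A[f]\cong Da$ give $\Gamma.A\cong F(\Theta.a)$.

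Given (1), the lists $(a_1,\dots,a_n,a)$ of types of the CwF form a set. By the observation, the types $Da$ over $F(\ec.a_1\ldots a_n)$ generate $\MM$. This proves (2). Given (2), take the local universes of the family as generators. Every type is then merely isomorphic to a decoding, and the observation gives (3). Finally, (3) implies (1). \qed
\end{proof}

Taking $\Phi$ empty, (1) and (2) are equivalent for every reachable $\MM$. Say that a type is \emph{covered by a set} if there merely is a surjection onto it from a set. For a category, we ask for surjectivity on objects up to isomorphism. We view a category with finite limits as a comprehension category through its codomain fibration.

\begin{corollary}\label{cor:cover}
A category with finite limits is strictifiable if and only if it is covered by a set. Moreover, as schemes over all universe levels, the following are equivalent:
\begin{enumerate}
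\item every reachable comprehension category with univalent base and fibres is strictifiable;
\item every presheaf category is strictifiable;
\item every $1$-type is covered by a set.
\end{enumerate}
\end{corollary}
\begin{proof}
The closed types of a weakly equivalent CwF cover the category. Conversely, the arrows between the objects of a cover form a set-indexed generating family.

Clearly (1) implies (2). Assume (2), and let $B$ be a $1$-type, viewed as a groupoid. Let $(P_v)_{v:V}$ cover its presheaves. The Yoneda embedding $y$ is fully faithful, and isomorphisms in $B$ are paths, so $\sum_{b:B}(yb\cong P_v)$ is a proposition. Its sum over $V$ is thus a set, and it surjects onto $B$. Finally, under (3), a cover of the $1$-type $\sum_\Gamma\TT_\Gamma$ is a generating family, which gives (1). \qed
\end{proof}

The covering condition cannot be proved even for the most basic model.

\begin{theorem}\label{thm:indep}
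The axiom of choice implies that the set model is strictifiable. However, in ZFC with enough inaccessible cardinals, there is a model of HoTT with excluded middle in which the set model is not strictifiable.
\end{theorem}

Our last result concerns the hypothesis (WS). Its proof is also valid in set theory.

\begin{theorem}\label{thm:lf}
There is a full, democratic comprehension category with sets of contexts and types, with $1$ and $\Sigma$, and with weakly stable identity types, that admits no weak equivalence from a CwF with identity types.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:limits}.

\section{Examples}\label{sec:examples}

\begin{example}
Every locally cartesian closed category satisfies (PS) and (WS) for $1$, $\Sigma$, $\Pi$ and $\Eq$. So it interprets the set-truncated syntax of extensional type theory. This applies to presheaves and sheaves without first constructing a universe. When there is a universe, Lemma~\ref{lem:rep} and the Yoneda lemma show that a code is freely determined by its value on the generic premises. No substitution laws or coherences remain to be checked.
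\end{example}

\begin{example}
A universe in the univalent category of finite sets has a member of maximal size. If it is closed under $\Sigma$, it contains the square of that member, so all its members have at most one element. Here the construction of \cite{nw} reaches only propositions. On the other hand, $\mathbb N$ covers the finite sets. By Theorem~\ref{thm:char} and Corollary~\ref{cor:cover}, the whole category is weakly equivalent to a democratic CwF with $1$, $\Sigma$, $\Pi$ and $\Eq$.
\end{example}

\begin{example}
Let $\U$ be an impredicative universe in a locally cartesian closed category, so that $\Pi(A,\el\,b)$ has a code for every type $A$. Partial equivalence relations in assemblies are the usual example. Work under (WS). The generic instance gives an admissible code for $\Pi$ from $(X_n,X_\U)$ to $X_\U$, for every name $n$. In the proof of Theorem~\ref{thm:univ}, use these codes for the pairs $(\Pi,(n,u_1))$. We obtain a CwF with an impredicative universe satisfying $\El(\forall(A,b))=\Pi(A,\El\,b)$. No larger universe is needed.
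\end{example}

\section{Related Work}\label{sec:related}

Najmaei and Van der Weide \cite{nw} carry out Voevodsky's universe construction \cite{voevodsky} in HoTT, unifying the set models of \cite{ak,ggms}. Lemma~\ref{lem:cwf} is a version of that construction for presheaves of codes; compare Awodey's natural models \cite{awodey}. Theorem~\ref{thm:main} shows that a presheaf of codes closed under the type formers always exists.

In set theory, pseudo-stable structure is strictified by the right adjoint splitting \cite{hofmann,cgh,gl}, and weakly stable structure by local universes \cite{lw}. Evaluating a rule at generic premises is the idea of Lumsdaine and Warren. Bocquet \cite{bocquet} explains it in terms of coproducts of representable presheaves. Shulman \cite[Appendix~A]{shulman} extends local universes to universe types, and keeping universe codes in separate summands follows his approach. We add the indexing by names, which keeps the types a set, and the use of nonrepresentable summands in the pseudo-stable case. Bocquet also strictifies weakly stable structure without (LF), when computation rules hold only up to identity types. He uses a weaker notion of equivalence, so there is no conflict with Theorem~\ref{thm:lf}.

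Altenkirch, Kaposi and Xie \cite{akx} prove that the groupoid syntax with $\Pi$-types and a base family is a set. As a result, that syntax can be interpreted in univalent models. Their normal forms push substitution to the leaves of a type, much as our names do. We obtain interpretations for all standard formers and for universes with equations between types. We also strictify arbitrary models, but we prove no statement about the groupoid syntax itself.

It is known that sets need not cover in higher toposes \cite{nlab}. Swan \cite{swan} shows a failure in cubical sets, assuming Brouwer's principle in the metatheory. Theorem~\ref{thm:indep} uses the familiar device of a site with non-discrete mapping spaces. The site is chosen so that excluded middle holds and the failure occurs for $\hset$ itself.

\section{Conclusion}

Strict models in HoTT can be built from pseudomodels without universes, under the same stability hypotheses as in set theory. For a democratic pseudomodel, the only further obstruction to a weak equivalence is the lack of a generating set of types, and this obstruction can occur for the set model. All our models have sets of terms. The interpretation of syntax in models with untruncated terms is a different problem, which we do not address.

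\appendix

\section{Proof of Proposition~\ref{prop:cumul}}\label{app:cumul}

The set $X_\infty(\Gamma)$ is the quotient of $\sum_nX_n(\Gamma)$ by eventual equality. Let $a$ and $a'$ represent the same element $x$. Passing to a stage where they agree gives an isomorphism $\el(a)\cong\el(a')$. It does not depend on the stage, since going further composes both sides with the same isomorphism. By passing to a common stage, we also see that these isomorphisms compose.

Consider the type of objects $A:\TT_\Gamma$ with compatible isomorphisms $\el(a)\cong A$ for all representatives $a$ of $x$. Given one representative $a_0$, this type is equivalent to $\sum_A(\el(a_0)\cong A)$, which is contractible by univalence. Contractibility is a proposition, so we may define $\el(x)$ as the centre without choosing a representative.

A representative also gives a cartesian arrow $\el(x[s])\to\el(x)$. It is independent of the representative, by naturality of $\lambda$. Since arrows form sets, this defines $\el$ on arrows. The functor laws can be checked on representatives. Thus $X_\infty$ is an external universe, and the $\mu_n$ form a cocone of maps of external universes.

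By Lemma~\ref{lem:inv}, we get a cocone $\PP[X_n,\dots,X_n]\to\PP[X_\infty,\dots,X_\infty]$. It is a colimit, by induction on the arity. Indeed, at a type step the isomorphisms $\lambda$ identify $X_n(K\dec d)$ with $X_n(K\dec{\mu_nd})$, and sequential colimits of sets commute with dependent sums. At a data step, $\lambda$ identifies $P\dec d$ with $P\dec{\mu_nd}$ in the same way.

The first equation in the statement now shows that $c(\mu_nd)=\mu_n(c_nd)$ is well defined. The second shows that the composite
\[
\dec{c(\mu_nd)}\cong\dec{c_nd}\cong\sigma\dec d\cong\sigma\dec{\mu_nd}
\]
depends only on $\mu_nd$. We take this composite as $\theta$. Naturality of $c$ and $\theta$ holds on representatives, and hence holds. \qed

\section{Proofs of Section~\ref{sec:limits}}\label{app:limits}

\subsection{Proof of Theorem~\ref{thm:indep}}

By Corollary~\ref{cor:cover} and univalence, the set model is strictifiable if and only if $\hset$ is covered by a set. The ordinals form a set, and under choice every set merely carries the structure of an ordinal \cite[Sections 10.3 and 10.4]{hott}. This proves the first claim.

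For the second claim, we work classically. Every Grothendieck $\infty$-topos has a presentation that models Martin-L\"of type theory with univalent universes, $W$-types and truncations \cite{shulman}. There, sets are $0$-truncated objects and surjections are effective epimorphisms. We construct a suitable $\infty$-topos, using the basic theory of sheaves from \cite[Section 6.2.2]{htt}.

\paragraph{The topos.}
Let $T$ be the circle group. For $m\ge n\ge1$, define
\[
\rho_{m,n}:T^m\to T^n,\qquad (z_1,\dots,z_m)\mapsto(z_1^{2^{m-n}},\dots,z_n^{2^{m-n}}).
\]
These homomorphisms satisfy $\rho_{n,l}\circ\rho_{m,n}=\rho_{m,l}$. Let $\DD$ be the topological category whose objects are the positive integers, with $\DD(m,n)=T^n$ for $m\ge n$ and $\DD(m,n)=\emptyset$ otherwise. The composite of $h:m\to n$ and $g:n\to l$ is $g\cdot\rho_{n,l}(h)$. The homotopy category of $\DD$ is a linear order, so the nonempty sieves form a Grothendieck topology. Let $\XX$ be the $\infty$-topos of sheaves, and let $[n]$ be the sheafified representable of $n$.

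Subobjects of $[n]$ correspond to closed sieves, and only the empty and the maximal sieve are closed. So for every subobject $P$ of an object $Z$, the subobject $P\vee\neg P$ becomes maximal on pulling back along any $[n]\to Z$. The $[n]$ generate $\XX$, so excluded middle holds.

\paragraph{Sets over $[n]$.}
The slice $\XX/[n]$ is the category of sheaves on $\DD/n$. Its $0$-truncated objects are the sheaves of sets on the homotopy category of $\DD/n$. As $T^n$ is connected, every object of $\DD/n$ is equivalent to one of the form $1:k\to n$. For $m\ge k$, the mapping space from $1:m\to n$ to $1:k\to n$ is the homotopy fibre of $\rho_{k,n}$. This map is a fibre bundle, so the homotopy fibre is
\[
\ker\rho_{k,n}\cong(\ZZ/2^{k-n})^n\times T^{k-n}.
\]
Here $x\in\ZZ/2^j$ corresponds to $\exp(2\pi ix/2^j)$. On components, composition is given by reduction and addition.

Let $\ZZ_2$ be the $2$-adic integers. We have shown that the homotopy category of $\DD/n$ is equivalent to the category of the $\ZZ_2^n$-sets $(\ZZ/2^j)^n$, for $j\ge0$, with all nonempty sieves covering. Its sheaves of sets are the continuous $\ZZ_2^n$-sets, where a sheaf corresponds to the colimit of its values \cite[Section III.9]{mm}.

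Pullback along $1:[m]\to[n]$ is restriction along $\DD/m\to\DD/n$. It does not change this colimit. On mapping spaces, that functor is the inclusion $\ker\rho_{k,m}\subseteq\ker\rho_{k,n}$. Hence pullback restricts the action along
\begin{equation}\label{eq:res}
\ZZ_2^m\to\ZZ_2^n,\qquad (x_1,\dots,x_m)\mapsto2^{m-n}(x_1,\dots,x_n).
\end{equation}

\paragraph{No set covers $\hset$.}
Let $S_n$ be the set over $[n+1]$ given by $\coprod_j\ZZ/2^j$, on which $\ZZ_2^{n+1}$ acts by adding the last coordinate. Choose the universes so that all $S_n$ are small.

Suppose that, over some $[n]$, there is a set $V$ of any size with a surjection $e:V\to\hset$. Then $\tilde V=\sum_{v:V}e(v)$ is a set over $[n]$. Apply surjectivity to $S_n$ over $[n+1]$. Effective epimorphisms have sections over a covering sieve. So there are $m\ge n+1$ and a section $v$ of $V$ over $[m]$ such that $e(v)\cong S_n$ over $[m]$. Since $V$ is a set, $e(v)$ embeds in $\tilde V$. Thus $S_n$ embeds in $\tilde V$ as a $\ZZ_2^m$-set.

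By \eqref{eq:res}, the $(n+1)$-st basis vector of $\ZZ_2^m$ acts trivially on $\tilde V$. On $S_n$ it acts by adding $2^{m-n-1}$, which is nontrivial. This is a contradiction. The type of covers of $\hset$ by a set therefore has no section over any $[n]$, so it is initial in $\XX$. \qed

\subsection{Proof of Theorem~\ref{thm:lf}}

\paragraph{The model.}
An object of $\CC$ is a set $\{0,\dots,n\}$ with an involution $\tau$ and a decidable equivalence relation $\approx$ on the fixed points of $\tau$. We silently enumerate other inhabited finite sets. Morphisms are equivariant maps preserving $\approx$.

Call $p:X\to\Gamma$ a \emph{fibration} if it is surjective and has the following property: whenever $x$ is fixed and $p(x)\approx\gamma$, there is $x'\approx x$ with $p(x')=\gamma$. Fibrations include the isomorphisms and the maps to $1$, and are closed under composition. They have pullbacks along all maps, computed componentwise, and these are again fibrations. Taking fibrations as types gives a full, democratic comprehension category $\MM$ with $1$ and $\Sigma$.

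\paragraph{A lifting property.}
Suppose that $r:X\to P$ has a retraction $s$ with $rs(z)\approx z$ for every fixed point $z$. Let $\pi:C\to P$ be a fibration, and let $m:X\to C$ satisfy $\pi m=r$. We construct a section $j$ of $\pi$ with $jr=m$.

On the image of $r$, put $j=ms$. For any other fixed point $z$ we have $\pi ms(z)\approx z$, so we can choose $j(z)\approx ms(z)$ over $z$. On each remaining orbit $\{z,\tau z\}$, choose any $j(z)$ over $z$ and put $j(\tau z)=\tau j(z)$. All choices are finite searches. The map $j$ is equivariant. It preserves $\approx$, because $j(z)\approx ms(z)$ for every fixed $z$.

\paragraph{Identity types.}
Let $O$ be the two-element object without fixed points. For a fibration $X\to\Gamma$, put
\[
P_X=X\ \sqcup\ \{(x,x')\in X\times_\Gamma X\mid x\approx x'\}\ \sqcup\ O\times(X\times_\Gamma X).
\]
It maps to $X\times_\Gamma X$ by the diagonal, the inclusion and the projection. Let $s:P_X\to X$ be the first component of this map. For fixed points, declare $z\approx z'$ when $s(z)\approx s(z')$. Fixed points lie over pairs with $x\approx x'$, so $P_X\to X\times_\Gamma X$ preserves $\approx$. The third summand makes this map surjective. If a fixed point $z$ lies over $(x,x')\approx(y,y')$, then $y\approx y'$, and $(y,y')$ in the second summand is related to $z$. So the map is a fibration.

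The first inclusion $r:X\to P_X$ has the retraction $s$ over $\Gamma$, and $rs(z)\approx z$ for fixed $z$. These facts are preserved by pullback along any $\Delta\to\Gamma$. By the lifting property, $(P_X,r)$ is a stable candidate for $\Id$.

\paragraph{No strict identity types.}
Let $A$ and $V$ both be $\{0,1\}$ with trivial involution, with $0\approx1$ in $A$ and $0\not\approx1$ in $V$. Then $P_A$ has a fixed point over $(0,1)$, and $P_V$ has none.

Suppose that a CwF with identity types has a weak equivalence to $\MM$. Since we seek a contradiction, we may choose preimages of finitely many types. We use the same letters for them, and identify contexts with their images. Let $P'_A$ and $P'_V$ be the contexts $\ec.A.A.\Id_A$ and $\ec.V.V.\Id_V$ of the CwF.

The lifting property gives a map $P_A\to P'_A$ over $A\times A$. Fixed points are maps from $1$, so full faithfulness gives a closed term $p:\Id_A(0,1)$. Next, apply the eliminator of the CwF to a preimage of the type $P_V$. This gives a map $P'_V\to P_V$ over $V\times V$. Hence $P'_V$ has no fixed point over $(0,1)$.

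The function $f:O\times A\to V$ with $f(o,x)=x$ is a morphism, because $O\times A$ has no fixed points. View it as a term. In the context $o:O$, eliminate $p$ with motive $\Id_V(f(o,x),f(o,y))$ and with reflexivity as the base case. We obtain a term
\[
o:O\ \vdash\ t:\Id_V(0,1).
\]
Every argument of this eliminator is unchanged by the substitution $\tau:O\to O$. Indeed, $f\circ(\tau\times\id)=f$, and the other ingredients are weakenings of closed types and terms. Strict stability gives $t[\tau]=t$. So $t$ is an equivariant map $O\to P'_V$ over $(0,1)$ with $t\circ\tau=t$. Its value is a fixed point over $(0,1)$, which is a contradiction. \qed

\end{document}
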